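# Exact eigenstates from local minima of the energy landscape in the quantum Hopfield model at extensive loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of small or permutation-symmetric spin systems suggest that local minima of the mean-field energy correspond to excited eigenstates. We prove such a correspondence for the Hopfield model of $N$ spins in a transverse field $\Gamma$. It holds for every $\Gamma$ below the critical value $1$ and for up to $p=\text{const}\times(1-\Gamma)^2N$ random patterns, provided the pattern weights avoid an exponentially small set. Every eigenstate in an extensive energy window is exponentially localized in the basin of a single pattern. Each basin contains a Hartree-Fock local minimum and an exact eigenstate whose energies differ by at most $2p$. A memory prepared in the window survives for all time. Near the critical field, the number of patterns is optimal up to a constant factor.

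## I. INTRODUCTION

A frustrated quantum spin system can be described by its energy eigenstates or by a classical landscape with many minima. The lowest minimum approximates the ground state. The meaning of the others is less clear, because each lies at an energy shared by many states elsewhere in configuration space, and tunneling may mix it with them.

By the classical energy we mean the Hartree-Fock energy $\langle\phi|H|\phi\rangle$, regarded as a function of the product state $\phi$. Koh [1] compared its local minima with exact spectra. In a permutation-symmetric cubic model, a local minimum followed an envelope of avoided crossings. In a Hopfield model with $N=16$ spins and $p=4$ patterns, excited eigenstates were concentrated in the basins of local minima. Some minima had no quantum counterpart. This evidence is numerical, and it leaves open what happens in a large frustrated system, where the level spacing is exponentially small.

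Much is known about the landscape of the Hopfield model. Its phase diagram in a transverse field was obtained by the replica method [2], its free energy was studied rigorously in Ref. [3], and its eigenstates were examined numerically for small $p$ in Ref. [4]. For the classical model with $p\propto N$, Newman [5] proved that the patterns are surrounded by extensive barriers. Bovier and Gayrard [6] extended this up to the critical temperature. None of these works proves localization of individual eigenstates.

Another line of work concerns the spectrum itself. The low-lying levels of permutation-symmetric models are understood near the global minima [7]. Localization by large barriers has been argued for in $p$-spin glasses [8] and at first-order transitions [9], and proved in the quantum random energy model [10]. Barriers are also known to give long lifetimes and slow mixing [11,12]. The closest result to ours is that of Yin, Nandkishore and Lucas [13]. They proved that low-energy eigenstates of a perturbed classical error-correcting code are each localized near one codeword. Their perturbation must be weak enough for tunneling to be small on the scale $2^{-N}$, and they remove resonances with $N$ random longitudinal fields.

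In this work we prove the correspondence for the Hopfield model with extensively many patterns, at every field $0<\Gamma<1$ (Theorem 4). We take from Ref. [13] the strategy of combining a barrier with the detuning of levels. Their weak-field estimate is not available here, since the tunneling exponent vanishes as $\Gamma\to1$. We show that the entropy of the competing levels can be kept below this exponent all the way to the critical point. The tool is an exact decomposition of the Hamiltonian into free-spin Hamiltonians, which bounds both the barrier and the number of levels. The only continuous parameters are the weights of the patterns, and an exponentially small spread in them suffices.

The paper is organized as follows. Section II presents the decomposition. Section III gives a general criterion for localization behind a barrier and applies it to arbitrary Ising energies in a weak field. Section IV states and proves the main theorem, and shows that its range of $p$ has the right order. Section V concludes. Two technical proofs are deferred to the appendices.

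## II. RANDOM FIELD DECOMPOSITION OF THE HAMILTONIAN

The Hopfield model with patterns $\xi^\mu\in\{\pm1\}^N$ and weights $w_\mu$ is

$$
H=-\frac N2\sum_{\mu=1}^p w_\mu m_\mu^2-\Gamma X,\qquad m_\mu=\frac1N\sum_{i=1}^N\xi_i^\mu\sigma_i^z,\qquad X=\sum_{i=1}^N\sigma_i^x. \tag{1}
$$

Reference [1] has $w_\mu=1$. We write $\alpha=p/N$, $W=\mathrm{diag}(w_\mu)$, $m=(m_\mu)_\mu$ and $\xi_i=(\xi_i^\mu)_\mu$. In this section the patterns are arbitrary, $0<\Gamma\le1$, and $\frac12\le w_\mu\le2$.

For $b\in\mathbb R^p$, define the free-spin Hamiltonian

$$
H_b=\frac N2\,b\cdot W^{-1}b-N\,b\cdot m-\Gamma X=H+\frac N2\sum_\mu\frac{(b_\mu-w_\mu m_\mu)^2}{w_\mu}\ \ge H. \tag{2}
$$

Spin $i$ feels a field of strength $h_i(b)=\sqrt{\Gamma^2+(\xi_i\cdot b)^2}$. The ground state of $H_b$ is therefore a product state, with energy $NF(b)$, where

$$
F(b)=\frac12\,b\cdot W^{-1}b-\frac1N\sum_i h_i(b). \tag{3}
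$$

Let $g\in\mathbb R^p$ have independent centered Gaussian components of variance $1/N$. Let $\chi_b$ be the positive diagonal operator whose square is the probability density of $b=W(m+g)$:

$$
\chi_b^2=\prod_\mu\Big(\frac{N}{2\pi w_\mu^2}\Big)^{1/2}\exp\Big[-\frac{N(b_\mu-w_\mu m_\mu)^2}{2w_\mu^2}\Big].
$$

The next lemma is an operator form of the Hubbard-Stratonovich transformation. It is modeled on the IMS localization formula [14] and the Berezin-Lieb inequality [15].

**Lemma 1.** *One has the identity*

$$
\int db\,\chi_bH_b\chi_b=H+\tfrac12\mathrm{Tr}\,W+\Gamma(1-e^{-\alpha/2})X. \tag{4}
$$

*Consequently,*

$$
H\ge N\,\mathbb E_g F\big(W(m+g)\big)-\tfrac32p, \tag{5}
$$

*and for every $\beta>0$ the number $n(E)$ of eigenvalues of $H$ not exceeding $E$ satisfies*

$$
n(E)\le e^{\beta(E+3p/2)}\,N^{p/2}\int db\,\mathrm{Tr}\,e^{-\beta H_b}. \tag{6}
$$

*Proof.* The last term of Eq. (2) averages to $\frac N2\sum_\mu w_\mu\mathbb E g_\mu^2=\frac12\mathrm{Tr}\,W$. A spin flip changes $m$ by a vector of squared length $4p/N^2$. The overlap of the two Gaussians then gives $\int db\,\chi_bX\chi_b=e^{-\alpha/2}X$. This proves Eq. (4).

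The last two terms of Eq. (4) have total norm at most $3p/2$. Since $H_b\ge NF(b)$, Eq. (5) follows.

Let $\psi$ be a normalized eigenvector with eigenvalue at most $E$. The spectral measures of $H_b$ in the vectors $\chi_b\psi$, integrated over $b$, form a probability measure with mean at most $E+3p/2$. Jensen's inequality gives

$$
e^{-\beta(E+3p/2)}\le\int db\,\langle\chi_b\psi|e^{-\beta H_b}|\chi_b\psi\rangle .
$$

Summing over orthonormal eigenvectors and using $\chi_b^2\le N^{p/2}$ gives Eq. (6). ∎

## III. LOCAL MINIMUM BEHIND AN EXTENSIVE BARRIER

### A. Localization away from avoided crossings

Let $U$ be any real function of the $\sigma_i^z$, and let $\zeta\in\{\pm1\}^N$. Consider

$$
H_t=U-\frac N2\,t\,q^2-\Gamma X,\qquad q=\frac1N\Big|\sum_i\zeta_i\sigma_i^z\Big|,\qquad 0<\Gamma\le1,
$$

with $t$ in an interval $I$. Fix $a\ge0$ and $\ell\ge2/N$. Call $S=\{a\le q\le a+4\ell\}$ the *strip*. Let $P_{\rm out}$, $P_{\rm mid}$ and $P_{\rm in}$ project onto $q\le a+\ell$, $a+\ell<q<a+3\ell$ and $q\ge a+3\ell$, respectively.

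**Proposition 2.** *Suppose that for all $t\in I$:*

1. *every normalized state supported in $S$ has energy at least $E+\kappa N$, where $\kappa>0$;*
2. *$H_t$ has at most $D$ eigenvalues not exceeding $E+1$.*

*Choose $\lambda>0$ with $\Gamma(\cosh2\lambda-1)\le\kappa/2$, and put $\rho=(2\Gamma/\kappa)e^{2\lambda}e^{-\lambda\ell N}$. Let $0<\eta<1$. Then, for $t$ outside a set of measure at most $D^2\eta/(N\ell^2)$, every normalized eigenvector $\psi$ with eigenvalue $E'\le E$ satisfies*

$$
\|(1-P_{\rm in})\psi\|\le\frac{2N\rho}{\eta}\qquad\text{or}\qquad\|(1-P_{\rm out})\psi\|\le\frac{2N\rho}{\eta}. \tag{7}
$$

*Proof.* We first bound the tunneling by the method of Combes and Thomas [16]. Let $P_S$ project onto $S$, and put $H_S=P_SH_tP_S$. Then

$$
(H_S-E')P_S\psi=r,\qquad r=\Gamma P_SX(1-P_S)\psi,\qquad\|r\|\le\Gamma N.
$$

On $S$ define $G=\lambda N\,\mathrm{dist}(q,\{a,a+4\ell\})$. A spin flip changes $G$ by at most $2\lambda$, and $G\le2\lambda$ on the support of $r$.

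The Hermitian part of $e^GH_Se^{-G}$ is obtained from $H_S$ by multiplying each off-diagonal element by the hyperbolic cosine of the change in $G$. It thus differs from $H_S$ by at most $\Gamma N(\cosh2\lambda-1)\le\kappa N/2$ in norm. For $\varphi=e^GP_S\psi$ we get

$$
\tfrac12\kappa N\|\varphi\|^2\le\mathrm{Re}\,\langle\varphi|e^Gr\rangle\le e^{2\lambda}\Gamma N\|\varphi\|.
$$

Since $G\ge\lambda\ell N$ in the middle region, $\|P_{\rm mid}\psi\|\le\rho$.

Next we exclude resonances, in the manner of Wegner [17]. Let $E_k^{\rm in}(t)$ and $E_l^{\rm out}(t)$ be the ordered eigenvalues of $H_t$ restricted to the ranges of $P_{\rm in}$ and $P_{\rm out}$. By the min-max principle, $E_k^{\rm in}$ decreases with $t$ at a rate of at least $\frac N2(a+3\ell)^2$. Likewise, $E_l^{\rm out}$ decreases at a rate of at most $\frac N2(a+\ell)^2$.

Hence $E_l^{\rm out}-E_k^{\rm in}$ increases at a rate of at least $4N\ell^2$. It lies in $[-2\eta,2\eta]$ on a set of measure at most $\eta/(N\ell^2)$. Discard these sets for all $k,l\le D$.

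By min-max again, an eigenvalue of either restriction that lies within $\eta$ of $E'$ has index at most $D$. So for the remaining $t$, the energy $E'$ is at distance more than $\eta$ from one of the two spectra. Suppose it is the outer one. No spin flip joins the inner and outer regions, so

$$
(P_{\rm out}H_tP_{\rm out}-E')P_{\rm out}\psi=\Gamma P_{\rm out}XP_{\rm mid}\psi .
$$

Thus $\|P_{\rm out}\psi\|\le N\rho/\eta$, which gives the first bound in Eq. (7). The other case is identical. ∎

The discarded values of $t$ form narrow windows around the crossings of inner and outer levels. Between them, a localized eigenstate follows an inner level. This is the mechanism behind envelopes of avoided crossings such as those seen in Ref. [1].

### B. Arbitrary Ising energy in a weak transverse field

At weak field one can take $D=2^N$, as in Ref. [13]. The minimum may then lie at any energy.

**Corollary 3.** *Fix $\kappa,\ell>0$, and suppose that $U\ge U(\zeta)+4\kappa N$ on a strip with $a+4\ell<1$. There is $\Gamma_0(\kappa,\ell)>0$ such that the following holds for $\Gamma\le\Gamma_0$, large $N$, and all $t\in[-\kappa,\kappa]$ outside a set of measure $e^{-N}$. The operator $H_t$ has a normalized eigenvector with $\|(1-P_{\rm in})\psi\|\le e^{-2N}$, whose energy is within $2\Gamma\sqrt N$ of $U(\zeta)-tN/2$.*

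*Proof.* Take $E=U(\zeta)+2\kappa N$, $D=2^N$, $\lambda=6/\ell$, $\eta=e^{-3N}$ and $\Gamma_0=\min\{1,\kappa/(2\cosh2\lambda)\}$. Proposition 2 applies, and the right side of Eq. (7) is at most $e^{-2N}$.

The state $|\zeta\rangle$ has mean energy $U(\zeta)-tN/2$ and variance $\Gamma^2N$. By Chebyshev's inequality, at least $3/4$ of its weight lies in the stated energy range. The outer eigenvectors carry weight at most $2^Ne^{-4N}$, so the range contains an inner one. ∎

The corollary covers correlated patterns and mixture states whenever they have such a barrier.

For independent random patterns at a fixed loading $\alpha\le0.05$, Newman's theorem [5] supplies the barrier. With probability tending to one, the classical energy on a Hamming sphere of radius $\lfloor rN\rfloor$ about each pattern exceeds that of the pattern by a constant times $N$, for some fixed $0<r<1/2$. The coupling matrix has bounded norm, so flipping $k$ spins changes the energy by $O(\sqrt{kN})$, and the sphere thickens to a strip. In this application $t$ is simply a change in the weight of that pattern.

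## IV. QUANTUM-CLASSICAL CORRESPONDENCE AT EXTENSIVE LOADING

### A. Main result

Now let the $\xi_i^\mu$ be independent uniform signs. Fix $0<\Gamma<1$ and put

$$
\delta=1-\Gamma^2,\qquad f_0=-\tfrac12(1+\Gamma^2).
$$

Let $u_\mu$ be the unit vectors of $\mathbb R^p$. Let $d(b)$ be the distance from $b$ to the nearest of the $2p$ points $\pm\sqrt\delta\,u_\mu$. The *basin* of pattern $\mu$ is the set of configurations with

$$
|m_\mu|\ge\tfrac23\sqrt\delta,\qquad|m_\nu|\le\tfrac13\sqrt\delta\quad\text{for all }\nu\ne\mu .
$$

We denote its projector by $P_\mu$. The basins are disjoint. Each includes both signs of its pattern, as the spin-flip symmetry of $H$ requires.

**Theorem 4.** *There are absolute constants $\varepsilon,c>0$ with the following property. Let $0<\Gamma<1$, let $N$ be large depending on $\Gamma$, and let $1\le p\le\varepsilon^2\delta^2N$. Put*

$$
E_*=N(f_0+2\varepsilon\delta^2),\qquad\tau=e^{-c\delta^{3/2}N}.
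$$

*Draw each $w_\mu$ independently and uniformly from any subinterval of $[1-\varepsilon\delta,1+\varepsilon\delta]$ of length at least $\tau$. Then, except for a set of patterns of exponentially small probability, the following hold with probability at least $1-\tau$ over the weights.*

*(i) Every normalized eigenvector $\psi$ of $H$ with energy at most $E_*$ satisfies $\|(1-P_\mu)\psi\|\le\tau$ for exactly one $\mu$. There are exponentially many such levels.*

*(ii) For every $\mu$, the Hartree-Fock energy has a local minimum whose overlap vector $\langle m\rangle$ is within $\sqrt\delta/4$ of $\sqrt\delta\,u_\mu$, with energy $E_\mu^{\rm HF}<E_*$. Conversely, every Hartree-Fock minimum below $E_*$ has $d(\langle m\rangle)\le\sqrt\delta/4$.*

*(iii) Every basin contains an eigenvector. The lowest eigenvalue $E_\mu$ belonging to basin $\mu$ satisfies*

$$
E_\mu^{\rm HF}-2p\le E_\mu\le E_\mu^{\rm HF}+\tau .
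$$

*(iv) For every normalized superposition $\Psi$ of eigenvectors with energy at most $E_*$, and every $\mu$, the quantity $\|P_\mu e^{-iHs}\Psi\|$ varies by at most $\tau$ over all times $s\in\mathbb R$.*

Some condition on the weights is necessary. Take $p=2$ and $w_1=w_2$. Flipping the spins on which the two patterns differ exchanges $m_1$ and $m_2$ and commutes with $H$. The ground state is unique by the Perron-Frobenius theorem, so it has equal weight in the two basins.

In the proof, $C$ denotes absolute constants, which do not depend on $\varepsilon$. We take $\varepsilon$ small enough at each of finitely many steps.

### B. Classical energy landscape

Let $A=N^{-1}\sum_i\xi_i\xi_i^{T}$ be the $p\times p$ correlation matrix of the patterns, and put $\Phi(b)=N^{-1}\sum_i(h_i(b)-1)^2$. Inserting $2h=h^2+1-(h-1)^2$ into Eq. (3) gives

$$
F(b)=f_0+\tfrac12\Phi(b)+\tfrac12\,b\cdot(W^{-1}-A)b. \tag{8}
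$$

The following estimate is a transverse-field analogue of Theorem 1 of Ref. [6]. It is proved in Appendix A.

**Lemma 5.** *Except for a set of patterns of exponentially small probability, $\|A\|\le2$ and*

$$
F(b)\ge f_0+\tfrac14\Phi(b)+\frac{\delta\,d(b)^2}{1000}-C\varepsilon\delta^2 \tag{9}
$$

*for all $b\in\mathbb R^p$ and all weights in $[1-\varepsilon\delta,1+\varepsilon\delta]$.*

We fix such patterns from now on. Then $|m|\le\|A\|^{1/2}\le2$. For $b=W(m+g)$ it follows that $|b-m|\le2\varepsilon\delta+2|g|$, and hence $\mathbb E_g|b-m|^2\le16\varepsilon^2\delta^2$. Since $d(b)^2\ge\frac12d(m)^2-|b-m|^2$, Eqs. (5) and (9) give the operator inequality

$$
H\ge N\Big[f_0+\frac{\delta\,d(m)^2}{2000}-C\varepsilon\delta^2\Big]. \tag{10}
$$

In particular, every normalized state with mean energy at most $E_*$ satisfies

$$
\langle d(m)^2\rangle\le C\varepsilon\delta . \tag{11}
$$

In the other direction, all $h_i$ equal $1$ at $b=\sqrt\delta\,u_\mu$, so

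$$
F(\sqrt\delta\,u_\mu)=\frac{\delta}{2w_\mu}-1\le f_0+\varepsilon\delta^2. \tag{12}
$$

### C. Number of low-lying levels

At $b=\sqrt\delta\,u_\mu$, the levels of $H_b$ are $NF(b)+2k$, with multiplicity $\binom Nk$. Equations (2) and (12) give

$$
n(E_*)\ge\binom{N}{\lfloor\varepsilon\delta^2N/2\rfloor},
$$

which is the last claim of (i).

For the upper bound we use $e^{-2\beta h}\le e^{-\beta}+4(h-1)^2$, which follows by treating $h\ge\frac12$ and $h<\frac12$ separately. It gives

$$
\mathrm{Tr}\,e^{-\beta H_b}=e^{-\beta NF(b)}\prod_i(1+e^{-2\beta h_i})\le\exp\big[-\beta NF(b)+Ne^{-\beta}+4N\Phi(b)\big].
$$

For $\beta\ge16$, the term $\Phi/4$ in Eq. (9) absorbs $4N\Phi$. The remaining integral satisfies

$$
\int db\,e^{-\beta N\delta\,d(b)^2/1000}\le2p\Big(\frac{1000\pi}{\beta N\delta}\Big)^{p/2}.
$$

The powers of $N$ cancel in Eq. (6). Using $\ln y\le y$, we obtain

$$
\ln n(E_*+1)\le C\beta\varepsilon\delta^2N+Ne^{-\beta}+\frac{Cp}{\beta\delta}+\beta+\ln2p .
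$$

Choose $\beta=\varepsilon^{-1/4}\delta^{-1/2}$ and use $e^{-\beta}\le6\beta^{-3}$. For large $N$,

$$
\ln n(E_*+1)\le C\varepsilon^{3/4}\delta^{3/2}N. \tag{13}
$$

### D. Localization of eigenstates in the energy basins

Fix $\mu$ and all weights other than $w_\mu$. We apply Proposition 2 with

$$
\zeta=\xi^\mu,\qquad t=w_\mu,\qquad E=E_*,\qquad a=\ell=\sqrt\delta/6 .
$$

The inner region is $|m_\mu|\ge\frac23\sqrt\delta$, and the outer region is $|m_\mu|\le\frac13\sqrt\delta$.

On the strip, $d(m)\ge\min\{|m_\mu|,\,\big||m_\mu|-\sqrt\delta\big|\}\ge\sqrt\delta/6$. By Eq. (10), the first hypothesis holds with $\kappa=10^{-5}\delta^2$. Take $\lambda=\sqrt\kappa/4$, and define the constant $c$ by

$$
\lambda\ell=10c\,\delta^{3/2}.
$$

Then $\rho=O(\tau^{10})$, with a prefactor depending only on $\Gamma$.

The constant $c$ does not depend on $\varepsilon$. Equation (13) therefore allows $D=\tau^{-1}$ once $\varepsilon$ is small. This is the step at which the tunneling exponent exceeds the entropy uniformly in $\Gamma$.

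Choose $\eta=\tau^6$. The excluded values of $w_\mu$ have measure at most $\tau^4$, and the right side of Eq. (7) is $O(N\tau^4)$. By Fubini's theorem and a union bound, the dichotomy (7) holds for all $\mu$ together, except with probability $p\tau^3\le\tau$.

Let $\psi$ be a normalized eigenvector with energy at most $E_*$. Call $\mu$ *occupied* if the first alternative in Eq. (7) holds, and consider a measurement of $m$ in the state $\psi$.

- If no pattern is occupied, then with probability at least $\frac12$ all $|m_\mu|$ are at most $\frac13\sqrt\delta$.
- If two patterns are occupied, then with probability at least $\frac12$ two of the $|m_\mu|$ are at least $\frac23\sqrt\delta$.

On either event $d(m)\ge\frac23\sqrt\delta$, which contradicts Eq. (11). So exactly one $\mu$ is occupied. Adding the $p$ errors gives

$$
\|(1-P_\mu)\psi\|\le\tau^3, \tag{14}
$$

which proves (i).

Now fix an orthonormal eigenbasis. Let $\Pi$ project onto energies at most $E_*$, and let $\Pi_\mu$ project onto the basis vectors belonging to basin $\mu$. By Eq. (14), $P_\mu-\Pi_\mu$ maps each basis vector in the range of $\Pi$ to a vector of norm at most $\tau^3$. Hence

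$$
\|(P_\mu-\Pi_\mu)\Pi\|\le\sqrt D\,\tau^3=\tau^{5/2}.
$$

Since $\Pi_\mu$ commutes with $H$, statement (iv) follows.

### E. Comparison with the Hartree-Fock energy

In a product state each $m_\mu$ has variance at most $1/N$. If the energy is at most $E_*$, Eq. (11) gives

$$
d(\langle m\rangle)\le\sqrt{C\varepsilon\delta}+\sqrt\alpha\le\sqrt\delta/4. \tag{15}
$$

Let $\phi$ minimize the energy among product states with $\langle m_\mu\rangle\ge\sqrt\delta/2$, and call the minimum $E_\mu^{\rm HF}$. The ground state of $H_b$ at $b=\sqrt\delta\,u_\mu$ has $\langle m_\mu\rangle=\sqrt\delta$ and is admissible. Thus $E_\mu^{\rm HF}\le E_*-\varepsilon\delta^2N$, by Eqs. (2) and (12).

Equation (15) now gives $\langle m_\mu\rangle\ge\frac34\sqrt\delta$. The constraint is inactive, so $\phi$ is a local minimum among all product states. This proves (ii), for every choice of weights in $[1-\varepsilon\delta,1+\varepsilon\delta]$.

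*Upper bound in (iii).* By Hoeffding's inequality, $\|P_\nu\phi\|\le e^{-\delta N/24}\le\tau^3$ for $\nu\ne\mu$. Together with Eq. (14), this shows that the eigenvectors belonging to other basins carry weight at most $4D\tau^6=4\tau^5$ in $\phi$.

All remaining eigenvalues are at least $\min\{E_\mu,E_*\}$, where $E_\mu=\infty$ if basin $\mu$ has no eigenvector. Since $\|H\|\le CN$,

$$
E_\mu^{\rm HF}\ge\min\{E_\mu,E_*\}-CN\tau^5 .
$$

The left side lies below $E_*$ by an extensive amount. So $E_\mu$ is finite and at most $E_\mu^{\rm HF}+\tau$.

*Lower bound in (iii).* Let $b^*$ minimize $F$ on the half-space $b_\mu\ge\sqrt\delta/2$. Equations (9) and (12) give $b^*_\mu\ge\frac34\sqrt\delta$, so $\nabla F(b^*)=0$. This equation says that the ground state of $H_{b^*}$ has $\langle m\rangle=W^{-1}b^*$. That state is admissible, so $E_\mu^{\rm HF}\le NF(b^*)$ by Eq. (2).

Now take the expectation of Eq. (5) in an eigenvector belonging to basin $\mu$. By Eq. (14) and the Gaussian tail of $g_\mu$, the vector $b=W(m+g)$ has $|b_\mu|\ge\sqrt\delta/2$ except with exponentially small probability. On this event $F(b)\ge F(b^*)$, because $F$ is even. Otherwise $F(b)\ge F(b^*)-1$, by Eqs. (9) and (12). Therefore

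$$
E_\mu\ge NF(b^*)-\tfrac32p-o(1)\ge E_\mu^{\rm HF}-2p .
$$

This completes the proof of Theorem 4. ∎

### F. Disappearance of the minima at higher loading

The replica phase diagram [2] suggests that retrieval ends at a loading of order $(1-\Gamma)^2$. The following bound, proved in Appendix B, confirms that the minima of Theorem 4 are lost on this scale.

**Proposition 6.** *There are absolute constants $\alpha_0,c'>0$ with the following property. Let $w_\mu=1$ and $\frac12\le\Gamma<1$, and let $p/N\to\alpha\in(0,\alpha_0]$. With probability tending to one, the ground state has $\langle|m|^2\rangle\ge c'\sqrt\alpha$, and every Hartree-Fock local minimum has $|\langle m\rangle|^2\ge c'\sqrt\alpha$.*

If $\alpha\ge(4\delta/c')^2$, every Hartree-Fock minimum thus has $d(\langle m\rangle)\ge\sqrt\delta$, and the ground state has $\langle d(m)^2\rangle\ge\delta$. Both statement (ii) and Eq. (11), which were proved for all weights including $w_\mu=1$, then fail. As $\Gamma\to1$, the range of $p$ in Theorem 4 is therefore optimal up to a constant factor.

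## V. SUMMARY AND DISCUSSIONS

We have proved that the retrieval minima of the transverse-field Hopfield model correspond to exact eigenstates. The result holds with extensively many patterns and at every field below the critical one. Within the energy window it works in both directions: every basin contains eigenstates, and every eigenstate belongs to one basin. The reason is that the tunneling exponent is at least of order $(1-\Gamma)^{3/2}$, while the entropy of the window is at most a small multiple of this.

Our minima are taken over complex spinors, whereas Ref. [1] uses real ones. The difference matters in the cubic model studied there. At fixed $\langle\sigma^x\rangle$, its energy decreases as $\langle\sigma^z\rangle$ increases. A real-spinor minimum with negative magnetization is therefore unstable to rotation about the $x$ axis. This may account for the unphysical minimum reported in that model.

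The constant $\varepsilon$ is small, and we have not optimized it. We have not proved single-basin localization for exactly equal weights, although weights exponentially close to equal are covered. Minima above $E_*$ are treated only at weak field, through Corollary 3. Whether such minima cease to be eigenstates when the entropy overtakes the tunneling exponent remains open.

## APPENDIX A: LOWER BOUND ON THE ENERGY LANDSCAPE

We prove Lemma 5 using two standard concentration bounds. First, for $\sqrt\alpha+s\le1$,

$$
\|A-1\|\le C(\sqrt\alpha+s) \tag{A1}
$$

with probability at least $1-2e^{-Ns^2}$ (Theorem 4.6.1 of Ref. [18]). Second, let

$$
Z=\sup_{|v|\le1}\Big[\frac1N\sum_i|\xi_i\cdot v|-\mathbb E|\xi_1\cdot v|\Big].
$$

Symmetrization and the contraction principle [19] give $\mathbb EZ\le4\sqrt\alpha$. As a function of the entries $\xi_i^\mu$, $Z$ is convex and $N^{-1/2}$-Lipschitz. Talagrand's concentration inequality [18] then gives $Z\le\mathbb EZ+s$, except with probability $2e^{-Ns^2/C}$. Taking $s=\varepsilon\delta$, we may assume that $\|A-1\|$ and $Z$ are both at most $C\varepsilon\delta$.

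Write $b=\sqrt\delta\,v$ and $x_i=\xi_i\cdot v$. Then $h_i^2=1-\delta+\delta x_i^2$, so $h_i\le\max\{1,|x_i|\}$. Hence

$$
|h_i-1|=\delta\,\big||x_i|-1\big|\,\frac{|x_i|+1}{h_i+1}\ge\frac\delta2\big||x_i|-1\big| .
$$

Expanding the square and using the two concentration bounds gives

$$
\Phi(b)\ge\frac{\delta^2}4\Big[\mathbb E(|x_1|-1)^2-C\varepsilon(|v|^2+|v|)\Big]. \tag{A2}
$$

We bound the expectation by an argument of Friedgut-Kalai-Naor type [20]. First let $|v|=1$, and put $Q=x_1^2-1$. Norms here refer to the random signs. We have

$$
\|Q\|_2^2=2\Big(1-\sum_\mu v_\mu^4\Big)\ge2\Big(1-\max_\mu|v_\mu|\Big).
$$

Also $\mathbb Ex_1^4\le3$, and Bonami's inequality for polynomials of degree two [20] gives $\|Q\|_4\le3\|Q\|_2$. By Hölder's inequality,

$$
\|Q\|_2^2\le\big\||x_1|-1\big\|_2\,\big\||x_1|+1\big\|_4\,\|Q\|_4\le7\,\big\||x_1|-1\big\|_2\,\|Q\|_2 .
$$

Thus $1-\mathbb E|x_1|\ge(1-\max_\mu|v_\mu|)/49$. For general $v$, homogeneity gives

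$$
\mathbb E(|x_1|-1)^2=(|v|-1)^2+2\big(|v|-\mathbb E|x_1|\big)\ge\frac{|v|^2+1-2\max_\mu|v_\mu|}{49}=\frac{d(b)^2}{49\,\delta}.
$$

Since $|b|^2\le2d(b)^2+2\delta$, Eq. (A2) yields

$$
\Phi(b)\ge\frac{\delta\,d(b)^2}{200}-C\varepsilon\delta^2 .
$$

Apply this bound to half of the term $\Phi/2$ in Eq. (8). The last term of Eq. (8) is at least $-C\varepsilon\delta\,(d(b)^2+\delta)$, because $\|W^{-1}-A\|\le C\varepsilon\delta$. For small $\varepsilon$ this gives Eq. (9). ∎

## APPENDIX B: INSTABILITY AT HIGHER LOADING

We prove Proposition 6. Let $\Xi$ be the $N\times p$ pattern matrix, and put $J=\Xi\Xi^T/N$ and $Y=A-1$. Then $J_{ii}=\alpha$, $\mathrm{Tr}\,Y=0$ and $\sigma^z\cdot J\sigma^z=N|m|^2$.

With probability tending to one,

$$
\|Y\|\le k:=K\sqrt\alpha\le1,\qquad\mathrm{Tr}\,Y^2\ge p\alpha/2,
$$

where $K$ is an absolute constant. The first bound is Eq. (A1). The second follows from Chebyshev's inequality, since $\mathrm{Tr}\,Y^2=2\sum_{\mu<\nu}A_{\mu\nu}^2$ has pairwise independent terms, mean $p(p-1)/N$ and bounded variance.

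Consider the ground state or a Hartree-Fock local minimum. Put $y=\langle|m|^2\rangle$, $n_i=(1-\sigma_i^x)/2$ and $\mathcal N=\sum_in_i$. We first show that

$$
\langle\mathcal N\rangle\le2Ny. \tag{B1}
$$

For the ground state this follows from $\langle H\rangle=-Ny/2-\Gamma N+2\Gamma\langle\mathcal N\rangle\le-\Gamma N$.

At a Hartree-Fock minimum, spin $i$ points along $(\Gamma,0,f_i)$, where $f_i=\sum_{j\ne i}J_{ij}s_j$ and $s_j=\langle\sigma_j^z\rangle$. Since $f_i$ and $s_i$ have the same sign, $\langle n_i\rangle\le f_i^2/(4\Gamma^2)\le(Js)_i^2$. Summing over $i$ and using $\|J\|\le2$ gives Eq. (B1).

Rotate spin $i$ about the $y$ axis by an angle $\theta_i$. The second variation of the energy is nonnegative:

$$
\sum_i\theta_i^2\,\Gamma\langle\sigma_i^x\rangle+\sum_{i,j}J_{ij}\big[\theta_i^2\langle\sigma_i^z\sigma_j^z\rangle-\theta_i\theta_j\langle\sigma_i^x\sigma_j^x\rangle\big]\ge0. \tag{B2}
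$$

Average this over Gaussian angles with covariance $T=\Xi(1+Y/k)\Xi^T/N$. This matrix satisfies $0\le T\le2J$ and $0\le JT\le4J$. The first sum in Eq. (B2) is at most $\mathrm{Tr}\,T$.

For the last term, substitute $\sigma_i^x=1-2n_i$. The part quadratic in the $n_i$ is nonnegative by the Schur product theorem, and $(JT)_{ii}\le4\alpha$. Hence

$$
\sum_{i,j}J_{ij}T_{ij}\langle\sigma_i^x\sigma_j^x\rangle\ge\mathrm{Tr}\,JT-16\alpha\langle\mathcal N\rangle\ge\mathrm{Tr}\,JT-32py .
$$

For the middle term we use the following inequality, valid for every real matrix $M\ge0$:

$$
\sigma^z\cdot M\sigma^z\le4\|M\|\,\mathcal N+2\,\mathrm{Tr}\,M. \tag{B3}
$$

To prove it, write $\sigma_i^z=c_i+c_i^\dagger$, where $c_i$ lowers $n_i$. For $B=\sum_iv_ic_i$ with real $v$,

$$
(B+B^\dagger)^2\le4B^\dagger B+2[B,B^\dagger]\le4B^\dagger B+2|v|^2 .
$$

Sum this over a decomposition $M=\sum vv^T$, and use $\sum_{i,j}M_{ij}c_i^\dagger c_j\le\|M\|\mathcal N$.

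Now let $\Lambda=\mathrm{diag}(T_{ii})\le2\alpha$. The matrix $M=\Lambda J\Lambda$ has $\|M\|\le8\alpha^2$ and $\mathrm{Tr}\,M\le4\alpha^2p$. The Cauchy-Schwarz inequality and Eqs. (B1) and (B3) give

$$
\langle\sigma^z\cdot\Lambda J\sigma^z\rangle\le\big[\alpha^2N(64y+8\alpha)\big]^{1/2}(Ny)^{1/2}\le p(8y+\alpha).
$$

Equation (B2) therefore implies $\mathrm{Tr}\,JT-\mathrm{Tr}\,T\le p(40y+\alpha)$. On the other hand,

$$
\mathrm{Tr}\,JT-\mathrm{Tr}\,T=\mathrm{Tr}\big[(Y+Y^2)(1+Y/k)\big]\ge\frac{\mathrm{Tr}\,Y^2}{k}\ge\frac{p\sqrt\alpha}{2K}.
$$

So $40y\ge\sqrt\alpha/(2K)-\alpha$. For a product state we also have $|\langle m\rangle|^2\ge y-\alpha$. Both claims follow when $\alpha_0$ is small. ∎
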